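# The sharp regularity threshold for the two-dimensional incompressible Euler–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the incompressible Euler–Maxwell system with normal structure, bounded vorticity and subluminal velocity is well-posed for electromagnetic data in $B^1_{2,1}(\mathbb R^2)$. The solution is global when the speed of light is large. The previous regularity exponents were $3/2$ locally and $7/4$ globally. Both results also hold for the unprojected Ohm law when the initial charge lies in $L^2\cap L^\infty$. The vorticity exhibits norm inflation for data in $B^1_{2,q}$ with any $q>1$. If the fluid attains the speed of light, it does so for data in $H^s$ with any $s<7/4$.

## 1. Introduction

Let $u,E,j$ be planar vector fields on $\mathbb R^2$ and let $B=be_3$. Write $v^\perp=(-v_2,v_1)$, $\omega=\operatorname{curl}u$ and $\rho=\operatorname{div}E$, and let $\mathbb P$ be the Leray projector. We study
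$$
\partial_tu+\mathbb P(u\cdot\nabla u)=-\mathbb P(bj^\perp),\quad \operatorname{div}u=0,\quad
\tfrac1c\partial_tE+\nabla^\perp b=-j,\quad \tfrac1c\partial_tb+\operatorname{curl}E=0,
$$
with the projected or the charged Ohm law:
$$
\text{(P)}\quad j=\sigma\big(cE-\mathbb P(bu^\perp)\big),\ \ \rho=0;\qquad\qquad \text{(C)}\quad j=\sigma(cE-bu^\perp).
$$

### Previous results

Suppose $u_0\in H^1$ and $\omega_0\in L^\infty$. The best results known to us are the following.

* Arsénio and Houamed [2] proved global well-posedness of (P) for large $c$, with electromagnetic data having $7/4$ derivatives in an $\ell^1$ Besov space. They raised the question of well-posedness for (C).
* Houamed [5] proved local well-posedness of (P) for $(E_0,b_0)\in H^{3/2}$ and $\|u_0\|_\infty<c$. He suggested that $3/2$ is optimal for the local theory, and left open the optimality of $7/4$ for the global theory.
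* For (C), [5] proves vorticity norm inflation for data in $H^s$ with $s<2$, and suggests that $s=2$ is the threshold.

### New results

Set $\mathcal E=\|(u_0,E_0,b_0)\|_2$, $y_p=\|\omega\|_p+\|\rho\|_p$ and
$$
\mathcal N(t)=\|(\mathbb PE,b)\|_{\dot B^1_{2,1}}+y_2+(y_\infty/\sigma)^{1/2}.
$$
Data satisfying the divergence constraints are *admissible* if $\mathcal E+\mathcal N(0)<\infty$. For (P), this means $u_0\in H^1$, $\omega_0\in L^\infty$ and $(E_0,b_0)\in B^1_{2,1}$. A *Yudovich solution* is a distributional solution in $C_tL^2$ for which $\mathcal N$ is locally bounded. *Smooth* means smooth in time with values in every $H^m$.

**Theorem 1.** Consider (P) or (C), with admissible data such that $\|u_0\|_\infty<c$. There are $T^*\in(0,\infty]$ and a Yudovich solution on $[0,T^*)$, with $\|u(t)\|_\infty<c$, having the following properties.

1. It is unique among Yudovich solutions. Moreover $(u,E,b)\in C_tH^1$ and $(\mathbb PE,b)\in C_tB^1_{2,1}$.
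2. On sets of data with $\mathcal E+\mathcal N(0)+(c-\|u_0\|_\infty)^{-1}$ bounded, there is a common existence interval. On it, $\mathcal N$ is uniformly bounded and the solution map is Hölder continuous in $L^2$.
3. If $T^*<\infty$, then $\limsup_{t\to T^*}\|u(t)\|_\infty=c$.

**Theorem 2.** For every $R$ there is $K=K(R)$ such that the following holds for (P) and (C). If $\sigma\mathcal E\le R$ and $c\ge K\mathcal N(0)$, then the solution is global, and
$$\|u(t)\|_\infty\le c/2,\qquad \mathcal N(t)\le K\mathcal N(0)\qquad(t\ge0).$$

**Theorem 3.** Fix $c,\sigma>0$. In each case below there are times $t_n\to0$ and smooth solutions of (P) on $[0,t_n]$ with $\|\omega_n(t_n)\|_\infty\to\infty$ and the stated properties.

* **(a)** Given $q>1$: $u_n(0)=0$, $\sup_{[0,t_n]}\|u_n\|_\infty\to0$, and $(E_n,b_n)(0)\to0$ in $B^1_{2,q}$.
* **(b)** Given $s<7/4$: $u_n(0)=\bar u_0$ and $(E_n,b_n)(0)\to(\bar E_0,\bar b_0)$ in $H^s$, where $(\bar u_0,\bar E_0,\bar b_0)$ is a fixed smooth datum with $\|\bar u_0\|_\infty=c$.

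Since $H^s\subset B^1_{2,1}$ for $s>1$ and $H^1=B^1_{2,2}$, the subluminal threshold for (P) is exactly $s=1$. Without a speed restriction, the threshold for norm inflation is exactly $7/4$ (see the final remark).

For (C), fields in $H^s$ with $s>2$ are admissible. This confirms, for subluminal flows, the threshold suggested in [5]. We do not settle global regularity for arbitrary data at fixed $c$.

### Method

For (P), the vorticity of a particle changes by $-\int j\cdot\nabla b\,dt$. In [5] this integral is bounded by taking absolute values, which costs $3/2$ derivatives. Along a subluminal path, however, $\nabla b$ is essentially the time derivative of an order-zero operator applied to the field. We can therefore move half a derivative onto $j$, as in Young's integral.

Dividing by $|\xi|+v\cdot\xi$ for this purpose is an idea from Vlasov–Maxwell theory [4, 7]. We also use the trace estimate of [5] and the product structure of [2].

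## 2. Preliminaries

The substitution $(u,E,b)=c(\tilde u,\tilde E,\tilde b)(\sigma c^2t,\sigma cx)$ reduces both systems to $c=\sigma=1$. It gives $\tilde{\mathcal E}=\sigma\mathcal E$ and $\tilde{\mathcal N}\simeq\mathcal N/c$. **From now on $c=\sigma=1$.**

The letters $\lambda,\mu,\nu$ denote numbers in $2^{\mathbb Z}$, and $f_\lambda=P_\lambda f$ is the Littlewood–Paley piece with $\lambda/2\le|\xi|\le2\lambda$. Put $Q_1=P_{\le1}$, and $Q_\mu=P_\mu$ for $\mu>1$. We write $\mathcal B=\dot B^1_{2,1}$, so that
$$\|f\|_\infty+\|\nabla f\|_2\lesssim\|f\|_{\mathcal B}=\sum_\lambda\lambda\|f_\lambda\|_2.$$
In mixed norms $L^pL^q$ the time variable comes first, and $D_t=\partial_t+u\cdot\nabla$.

We use the energy identity, an interpolation inequality, and the Strichartz estimate [6]:
$$\|(u,E,b)(t)\|_2^2+2\int_0^t\|j\|_2^2=\mathcal E^2,\tag{1}$$
$$\|f\|_\infty\lesssim\|f\|_2^{1/2}\|(\operatorname{div}f,\operatorname{curl}f)\|_\infty^{1/2},\tag{2}$$
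$$\|e^{it|D|}f_\lambda\|_{L^4L^\infty}\lesssim\lambda^{3/4}\|f_\lambda\|_2.\tag{3}$$

The coupling terms contain no derivatives, so the classical energy method gives local smooth solutions for smooth data. For $n_m=\|(u,E,b)\|_{H^m}$ with $m\ge3$, the standard product, commutator and logarithmic inequalities [3] give
$$
\dot n_m\lesssim_m\big(1+\|\nabla u\|_\infty+\|(u,b,j)\|_\infty^2\big)n_m,\qquad
\|\nabla u\|_\infty\lesssim(1+\mathcal E+\|\omega\|_\infty)\log(2+n_3).\tag{4}
$$
Thus smoothness persists as long as $\omega,b,j$ remain bounded. Solutions below are smooth unless stated otherwise.

### Reformulation

Define $\Gamma(v,f)=-\mathbb P(fv^\perp)$. If $\operatorname{div}v=0$, then also
$$\Gamma(v,f)=-\nabla^\perp\Delta^{-1}(v\cdot\nabla f).\tag{5}$$
Put
$$S=\mathbb PE,\quad G=E-S,\quad W=(S,b),\quad F=\Gamma(u,b),\quad J=\mathbb Pj=S+F.$$
In both systems, $\partial_tS+\nabla^\perp b=-J$ and $\partial_tb=-\operatorname{curl}S$. Equivalently, $w=b+i|D|^{-1}\operatorname{curl}S$ satisfies
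$$\partial_tw=i|D|w-i|D|^{-1}\operatorname{curl}J,\qquad W=(-\nabla^\perp|D|^{-1}\operatorname{Im}w,\ \operatorname{Re}w).\tag{6}$$

For (P), we have $G=0$ and $D_t\omega=-J\cdot\nabla b$. For (C), the identities $D_t\omega=-\operatorname{div}(bj)$ and $\operatorname{div}u^\perp=-\omega$ give
$$
\begin{aligned}
D_t\omega&=-(S+G-2bu^\perp)\cdot\nabla b-b\rho-b^2\omega,\\
\partial_t\rho+\rho&=u^\perp\cdot\nabla b-b\omega,\\
\partial_tG+G&=bu^\perp+F.
\end{aligned}\tag{7}
$$

### Products

For divergence-free $u$ we have
$$\|P_\mu\Gamma(u,b_\lambda)\|_p\lesssim\|u\|_\infty\min(1,\lambda/\mu)\|b_\lambda\|_p,\qquad 2\le p\le\infty,\tag{8}$$
$$\|P_\mu\Gamma(u,b_\lambda)\|_2\lesssim(\|u\|_\infty+\|\omega\|_2)\min(1,\lambda^2/\mu^2)\|b_\lambda\|_2,\tag{9}$$
$$\|P_\mu\Gamma(u_\nu,b_\lambda)\|_2\lesssim\frac{\min(\lambda,\mu,\nu)}{\max(\lambda,\mu,\nu)}\,\|u_\nu\|_2\,\lambda\|b_\lambda\|_2.\tag{10}$$

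Estimate (8) follows from the two formulas for $\Gamma$. If $\mu\gg\lambda$, only frequencies of $u$ comparable to $\mu$ contribute. Then (5) gives the bound $\mu^{-2}\|\omega\|_2\|\nabla b_\lambda\|_\infty$, which proves (9).

The left side of (10) vanishes unless the two largest frequencies are comparable. Bernstein's inequality bounds it by $\min(\lambda,\mu,\nu)\|u_\nu\|_2\|b_\lambda\|_2$, and (5) gives the same bound multiplied by $\lambda/\mu$. This proves (10).

In particular, (9) yields the product law of [2]:
$$\|F\|_{\dot B^r_{2,1}}\lesssim_r(\|u\|_\infty+\|\omega\|_2)\|b\|_{\dot B^r_{2,1}},\qquad0<r<2.\tag{11}$$

### Damped energy estimates

On an interval $I=[t_0,t_1]$ define
$$a_\lambda(I)=\lambda\Big(\|W_\lambda\|_{L^\infty L^2}+\|(S_\lambda,F_\lambda)\|_{L^2L^2}+\min(1,\lambda)\|b_\lambda\|_{L^2L^2}\Big),$$
$$A(I)=\sum_\lambda a_\lambda(I),\qquad A^\flat(I)=\|\nabla b_{\le1}\|_{L^2L^\infty}+\sum_{\lambda>1}a_\lambda(I)\lesssim A(I).$$
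Note that $A$ controls $\|W\|_{L^\infty\mathcal B}$ and $\|(S,F)\|_{L^2\mathcal B}$. The identities
$$
\tfrac12\tfrac d{dt}\|W\|_2^2+\|S\|_2^2=-\langle F,S\rangle,\qquad
\tfrac d{dt}\langle S,\nabla^\perp b\rangle+\|\nabla b\|_2^2=\|\operatorname{curl}S\|_2^2-\langle J,\nabla^\perp b\rangle\tag{12}
$$
also hold for each dyadic piece. Let $m_\lambda=\|W_\lambda(t_0)\|_2+\|F_\lambda\|_{L^2L^2}$. The first identity gives $\|W_\lambda\|_{L^\infty L^2}+\|S_\lambda\|_{L^2L^2}\lesssim m_\lambda$. The second then gives $\lambda\|b_\lambda\|_{L^2L^2}\lesssim(1+\lambda)m_\lambda$. Hence
$$A(I)\lesssim\|W(t_0)\|_{\mathcal B}+\sum_\mu\mu\|F_\mu\|_{L^2L^2}.\tag{13}$$

A *unit partition* $(I_n)$ of $I$ is $\{I\}$ if $|I|\le1$, and otherwise a partition into consecutive intervals with lengths in $[1/2,1]$. In the latter case (6) gives $\|W_\lambda\|_{L^\infty(I_n)L^2}\lesssim\|(W_\lambda,J_\lambda)\|_{L^2(I_n)L^2}$. Together with Minkowski's inequality, this yields
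$$\sum_na_\lambda(I_n)^2\lesssim a_\lambda(I)^2\quad(\lambda>1),\qquad \sum_nA^\flat(I_n)^2\lesssim A(I)^2.\tag{14}$$

## 3. Integrating the magnetic gradient along a subluminal curve

Let $X\in C^2(I;\mathbb R^2)$ satisfy $|\dot X|\le1-\delta$. Write
$$f^X(t)=f(t,X(t)),\qquad\|f\|_X=\sup_{z\in\mathbb R^2}\|f(t,X(t)+z)\|_{L^2(I)}\le\|f\|_{L^2L^\infty}.$$
Multiplication by bounded functions is bounded in this norm. So is spatial convolution with time-dependent kernels dominated by a fixed $L^1$ function. In particular $\|\nabla Q_\mu f\|_X\lesssim\mu\|Q_\mu f\|_X$, and (8) holds with $\|\cdot\|_X$ in place of $\|\cdot\|_p$.

The trace estimate of [5] states that $\|e^{it|D|}f\|_X\lesssim\delta^{-1/2}\|f\|_{\dot H^{1/2}}$. To recall its proof, write
$$e^{it|D|}f(X(t))=\int_{\mathbb S^1}g_\theta(t+\theta\cdot X(t))\,d\theta,\qquad g_\theta(\tau)=(2\pi)^{-2}\int_0^\infty e^{ir\tau}\hat f(r\theta)\,r\,dr.$$
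The argument of $g_\theta$ has derivative at least $\delta$, so a change of variables and Plancherel's theorem give the estimate.

Apply it to (6) by Duhamel's formula on each interval of a unit partition. By (14),
$$\lambda^{1/2}\big(\|w_\lambda\|_X+\|W_\lambda\|_X\big)\lesssim_\delta a_\lambda(I),\qquad\lambda>1.\tag{15}$$

For a function $f(t,x)$ define
$$\Sigma(f)=\sum_{\mu\ge1}\Big(\mu^{1/2}\|Q_\mu f\|_X+\mu^{-1/2}\|Q_\mu\partial_tf\|_X\Big),\qquad
[f]=\|f\|_{L^\infty L^\infty}+\big\||\ddot X|f\big\|_{L^2L^\infty}+\Sigma(f).$$

**Proposition 4.** With a constant independent of $I$,
$$\Big|\int_If^X\,(\nabla b)^X\,dt\Big|\lesssim_\delta A^\flat(I)\,[f].$$

*Proof.* Let $\Sigma=\Sigma(f)$. The definition and the chain rule give, for $\lambda>1$,
$$\|f^X\|_{L^2}+\|f_{\le\lambda}^X\|_{L^2}\lesssim\Sigma,\qquad\|f_{>\lambda}^X\|_{L^2}\le\lambda^{-1/2}\Sigma,\qquad\big\|\tfrac d{dt}f_{\le\lambda}^X\big\|_{L^2}\lesssim\lambda^{1/2}\Sigma.$$
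Decompose
$$f\nabla b=f\nabla b_{\le1}+\sum_{\lambda>1}f_{>\lambda}\nabla b_\lambda+\sum_{\lambda>1}f_{\le\lambda}\nabla b_\lambda.$$
By Cauchy–Schwarz and (15), the first two terms contribute at most $C_\delta A^\flat\Sigma$.

For the third term, set
$$M_v(\xi)=\frac{\xi}{|\xi|+v\cdot\xi},\qquad g_\lambda(t)=\operatorname{Re}\big(M_{\dot X(t)}(D)w_\lambda\big)(t,X(t)).$$
For $|v|\le1-\delta$, the symbols $M_v$ and $\partial_vM_v$ are homogeneous of degree zero and uniformly smooth on the unit circle. Localized to frequency $\lambda$, their kernels are bounded by $C_\delta\lambda^2(1+\lambda|x|)^{-3}$. Therefore
$$\|g_\lambda\|_{L^\infty}+\lambda^{1/2}\|g_\lambda\|_{L^2}\lesssim_\delta a_\lambda.$$
Since $i(|\xi|+v\cdot\xi)M_v(\xi)=i\xi$, equation (6) and Bernstein's inequality give
$$\dot g_\lambda=(\nabla b_\lambda)^X+r_\lambda,\qquad|r_\lambda|\lesssim_\delta\lambda\|J_\lambda\|_2+\lambda|\ddot X|\,\|W_\lambda\|_2.$$
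Integration by parts yields
$$\int_If_{\le\lambda}^X(\nabla b_\lambda)^X=f_{\le\lambda}^Xg_\lambda\Big|_{t_0}^{t_1}-\int_Ig_\lambda\,\tfrac d{dt}f^X_{\le\lambda}-\int_If^X_{\le\lambda}r_\lambda.$$
Up to a factor $C_\delta$, the three terms are bounded by $a_\lambda\|f\|_{L^\infty L^\infty}$, by $a_\lambda\Sigma$, and by $a_\lambda(\Sigma+\||\ddot X|f\|_{L^2L^\infty})$. Summing over $\lambda>1$ completes the proof. ∎

We next estimate the coefficients occurring in the vorticity and charge equations. Put
$$U=\sup_I(\|u\|_\infty+\|\omega\|_2),\qquad\kappa(t)=\|\omega\|_\infty+\|\partial_tu\|_8+\|D_tu\|_\infty,\qquad\Lambda=\|\kappa W\|_{L^2\mathcal B}.$$

**Lemma 5.** Suppose $\|u\|_\infty\le1-\delta$ on $I$. If $X$ is a fluid trajectory, then
$$[S]+[F]\lesssim_\delta(1+U)(A+\Lambda),\qquad[b\dot X^\perp]\lesssim_\delta A+\Lambda+U\|b\|_{L^2L^\infty},$$
$$[G]\lesssim\|G\|_{L^\infty L^\infty}+\|(G,\partial_tG,\rho,\kappa G)\|_{L^2L^\infty}.$$
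If $X$ is constant, then $[u]\lesssim(1+|I|^{1/2})U+\|\kappa\|_{L^2(I)}$.

*Proof.* Along a trajectory, $|\ddot X|\le\kappa$. The first two terms of each bracket are then bounded directly, using (11) for $F$. It remains to estimate $\Sigma$.

By (15) and the definition of $A$,
$$\sum_{\mu\ge1}\big(\mu^{1/2}\|Q_\mu S\|_X+\mu^{-1/2}\|Q_\mu\nabla b\|_X\big)\lesssim_\delta A.\tag{16}$$
We have $\partial_tS=-\nabla^\perp b-J$, $\partial_tb=-\operatorname{curl}S$ and $\|J\|_{L^2L^\infty}\lesssim A$. So (15) and (16) prove the claims for $S$ and $b\dot X^\perp$.

For $F$, we have $\|Q_1F\|_X\lesssim A$. For $\mu>1$, (5) and (8) give
$$\|F_\mu\|_X\lesssim\mu^{-1}\|\nabla b_{\le1}\|_X+\sum_{\lambda>1}\min(1,\lambda/\mu)\|b_\lambda\|_X.$$
Hence $\sum_{\mu\ge1}\mu^{1/2}\|Q_\mu F\|_X\lesssim_\delta A$.

Next, $\partial_tF=\Gamma(\partial_tu,b)+\Gamma(u,\partial_tb)$. By (5) and Bernstein's inequality, for every $\mu\ge1$,
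$$\|Q_\mu\Gamma(\partial_tu,b)\|_\infty\lesssim\mu^{1/4}\|\partial_tu\cdot\nabla b\|_{8/5}\lesssim\mu^{1/4}\kappa\|W\|_{\mathcal B}.$$
Also $\|Q_1\Gamma(u,\partial_tb)\|_X\lesssim\|\partial_tb\|_{L^2L^2}\lesssim A$. For $\mu>1$ we split $u$ at frequency $\mu$:
$$\|P_\mu\Gamma(u_{\le\mu},\partial_tb)\|_X\lesssim\sum_{1\le\lambda\lesssim\mu}\lambda\|Q_\lambda S\|_X,$$
$$\|P_\mu\Gamma(u_{>\mu},\partial_tb)\|_\infty\lesssim\mu\|u_{>\mu}\|_\infty\|\partial_tb\|_2\lesssim\kappa\|W\|_{\mathcal B}.$$
Multiply by $\mu^{-1/2}$, sum, and use (16). This gives $\Sigma(F)\lesssim_\delta A+\Lambda$.

The claims for $G$ and $u$ follow from the bounds $\|G_\mu\|_\infty\lesssim\mu^{-1}\|\rho\|_\infty$, $\|u_\mu\|_\infty\lesssim\mu^{-1}\kappa$ and $\|Q_\mu\partial_tu\|_\infty\lesssim\mu^{1/4}\kappa$. ∎

**Lemma 6.** At any time when $\mathcal E+\|u\|_\infty+y_2+\|W\|_{\mathcal B}\le R$, we have $\kappa\lesssim_R\mathcal N+y_\infty$.

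*Proof.* We have $D_tu=\nabla\Delta^{-1}(\partial_iu_k\,\partial_ku_i)+\Gamma(j,b)$. Since $\|\nabla\Delta^{-1}f\|_\infty\lesssim\|f\|_{4/3}^{1/2}\|f\|_4^{1/2}$, the first term is bounded by $C\|\omega\|_{8/3}\|\omega\|_8\le Cy_2y_\infty$.

The space $\mathcal A=\dot B^{1/2}_{4,1}$ is an algebra on which $\mathbb P$ is bounded, and $\mathcal B\subset\mathcal A\subset L^\infty$ [3]. Moreover,
$$\|(u,G)\|_{\mathcal A}\lesssim\sum_\lambda\min(\lambda\mathcal E,\lambda^{-1/2}y_4)\lesssim_Ry_4^{2/3}\lesssim(y_2y_\infty)^{1/3}\le\mathcal N.$$
Either $j=S+F$ or $j=S+G-bu^\perp$, so $\|j\|_{\mathcal A}\lesssim_R\mathcal N$. Thus $\Gamma(j,b)$ is bounded by $C_R\mathcal N$ in both $L^\infty$ and $L^8$. Finally, $\|u\cdot\nabla u\|_8\lesssim_Ry_2+y_\infty$. ∎

## 4. Proof of Theorem 1

**Proposition 7.** Suppose a smooth solution satisfies $\|u\|_\infty\le1-\delta$ on $[0,T]$, and $T+\mathcal E+\mathcal N(0)\le R$. Then $\mathcal N+\|(E,b,j)\|_\infty\le C(R,\delta)$ on $[0,T]$.

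*Proof.* **Step 1.** This step uses only a bound on $\|u\|_\infty$, and does not use the gap.

By (5), $\|F\|_{H^1}\lesssim\|u\|_\infty\|b\|_{H^1}$. Gronwall's lemma therefore bounds $W$ and $J$ in $L^\infty H^1$. By (3) and (6),
$$\|W_\lambda\|_{L^4L^\infty}\lesssim\min(\lambda^{3/4},\lambda^{-1/4}).$$
By (8), $\|F\|_\infty\lesssim\|b\|_2+\sum_\lambda\log(2+\lambda)\|b_\lambda\|_\infty$. Hence $W$ and $F$ are bounded in $L^4L^\infty$. By (2) and (7), $G$ is bounded in $L^\infty L^\infty$.

The $L^2$ estimates for $\omega$ and $\rho$ give
$$\dot y_2\lesssim(1+\|b\|_\infty^2)y_2+(1+\|(W,F,G)\|_\infty)\|\nabla b\|_2.$$
So $y_2$ and $U$ are bounded. By (9) and (13), $A(I)\lesssim\|W(t_0)\|_{\mathcal B}+|I|^{1/2}UA(I)$. Iterating over short intervals bounds $A([0,T])$. By (11), $\|(E,b,j)\|_\infty$ is bounded too.

**Step 2.** Lemma 6 now gives $\kappa\lesssim1+y_\infty$. On $[0,t]$, every bracket in Lemma 5 is therefore at most $C(1+\|y_\infty\|_{L^2(0,t)})$.

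Integrate the vorticity equation along trajectories, on which $u=\dot X$. For (C), also integrate the charge equation at fixed $x$. Proposition 4 gives
$$y_\infty(t)\le C+C\|y_\infty\|_{L^2(0,t)}.$$
Square this inequality and apply Gronwall's lemma. ∎

**Uniqueness and stability.** For a Yudovich solution, $u,b,j$ are bounded by (2) and (11). Also $(u,E,b)\in L^\infty H^1$ and $\partial_t(u,E,b)\in L^\infty L^2$, so energy computations are justified.

Denote the difference of two such solutions by primes, and let $d=\|(u',E',b')\|_2^2$. Then $\|j'\|_2^2\lesssim d$, and
$$\dot d\lesssim d+\int|\nabla u|\,|u'|^2,\tag{17}$$
where $u$ is either of the two velocities. Following Yudovich [8], we use $\|\nabla u\|_p\lesssim p$ to get $\dot d\lesssim d+p\,d^{1-1/p}$ for all $p\ge2$. Optimizing in $p$ and applying Osgood's lemma gives, on bounded time intervals,
$$d(t)\le C\,d(0)^{\exp(-Ct)}.\tag{18}$$

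**Existence.** Suppose $\|u_0\|_\infty\le1-2\delta$. Convolve the data with smooth probability kernels. This does not increase $\mathcal E$, $\mathcal N(0)$ or $\|u_0\|_\infty$.

As long as $t\le1$ and $\|u^n\|_\infty\le1-\delta$, Proposition 7 and (4) keep the resulting solutions smooth, with $\mathcal N$ and $\|\partial_tu^n\|_2$ uniformly bounded. By (2), $\|u^n(t)-u^n(0)\|_\infty\le Ct^{1/2}$. The solutions therefore exist, with gap $\delta$, on a common interval.

By (18) they converge in $C_tL^2$. The uniform $L^\infty$ bounds let us pass to the limit in the equations, and $\mathcal N$ remains bounded by Fatou's lemma. Together with (18), this proves assertion 2.

Duhamel's formula and $J\in L^\infty\mathcal B$ give $W\in C_t\mathcal B$. Since $D_t\omega,\partial_t\rho\in L^\infty L^2$ and $u$ has a continuous measure-preserving flow, $\omega,\rho\in C_tL^2$. This proves assertion 1.

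**Continuation.** Let $T^*$ be the maximal time of existence with $\|u(t)\|_\infty<1$. If assertion 3 fails, then $T^*<\infty$ and $\|u\|_\infty\le1-2\delta$ on $[0,T^*)$ for some $\delta>0$.

Fix $T<T^*$. On any initial subinterval of $[0,T]$ where $\|u^n\|_\infty\le1-\delta$, Proposition 7, (18) and (2) show that $\|u^n-u\|_\infty\le\delta/2$, once $n$ exceeds a number independent of the subinterval. By continuity, these approximations exist with gap $\delta$ on all of $[0,T]$.

Thus $\mathcal N$ is bounded on $[0,T]$ independently of $T<T^*$. Restarting near $T^*$ extends the solution, which is a contradiction. ∎

## 5. Proof of Theorem 2

By mollification and (18), it suffices to treat smooth data. In this section constants depend only on $R\ge\mathcal E$. Put
$$Y(I)=A(I)+\sup_I\big(y_2+y_\infty^{1/2}\big).$$
We will find $\varepsilon\in(0,1]$ and $C_1\ge1$ such that
$$Y([0,T])\le\varepsilon\quad\Longrightarrow\quad Y([0,T])\le C_1\mathcal N(0).\tag{19}$$
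By (2), $\|(u,G)\|_\infty\lesssim Y$, so we may arrange that $Y\le\varepsilon$ implies $\|u\|_\infty\le1/2$. The function $Y([0,T])$ is continuous in $T$ and equals $\mathcal N(0)$ at $T=0$. If $C_1\mathcal N(0)\le\varepsilon/2$, then (19) and (4) give a global solution with the stated bounds. Undoing the scaling proves the theorem.

It remains to prove (19), so assume its hypothesis.

**Step 1: $\|W\|_{L^2([0,T];\mathcal B)}\lesssim1$.** Only the pieces $b_\lambda$ with $\lambda\le1$ are not controlled by $A$.

The second identity in (12), together with (1), gives $\|\nabla b\|_{L^2L^2}^2\lesssim\mathcal EA+A^2+\mathcal E^2\lesssim1$. By (10) and Schur's test, $\sum_\mu\|F_\mu\|_2\lesssim\|u\|_2\|\nabla b\|_2$. This sum is therefore bounded in $L^2_t$.

We have $\partial_t^2b+\partial_tb-\Delta b=\operatorname{curl}F$. For $|\xi|\le2$, the solution of $\ddot k+\dot k+|\xi|^2k=0$ with $k(0)=0$, $\dot k(0)=1$ satisfies $|k|+|\dot k|\lesssim e^{-\alpha|\xi|^2t}$ for an absolute $\alpha>0$. Hence, for $\lambda\le1$,
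$$\lambda\|b_\lambda(t)\|_2\lesssim\lambda e^{-\alpha\lambda^2t/4}\|W_\lambda(0)\|_2+\int_0^t\lambda^2e^{-\alpha\lambda^2(t-t')/4}\|F_\lambda(t')\|_2\,dt'.$$
The sum of the first terms has squared $L^2_t$ norm at most
$$C\sum_{\lambda,\mu}\frac{\lambda\mu}{\lambda^2+\mu^2}\|W_\lambda(0)\|_2\|W_\mu(0)\|_2\lesssim\mathcal E^2.$$
Test the sum of the second terms against $0\le g\in L^2_t$. The result is at most $C\int(\mathcal Mg)\sum_\lambda\|F_\lambda\|_2\,dt\lesssim\|g\|_{L^2}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. (This is a parabolic estimate of the type in [1].) Step 1 follows.

Fix $\theta\in(0,1)$. Split $[0,T]$ into $O(\theta^{-2})$ intervals on which $\|W\|_{L^2\mathcal B}\le\theta$. We now work on one such interval $I=[t_0,t_1]$ and write $\mathcal N_0=\mathcal N(t_0)$. By Lemma 6,
$$U+\sup_I\kappa+\Lambda\lesssim Y.$$

**Step 2: the field.** By (9), the pieces $b_\lambda$ with $\lambda>1$ contribute at most $CUA\lesssim\varepsilon Y$ to the sum in (13). For $\lambda\le1$, (10) gives
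$$\sum_\mu\mu\|P_\mu\Gamma(u,b_\lambda)\|_{L^2L^2}\lesssim\sum_\nu(\lambda\nu)^{1/2}\min(R,Y/\nu)\,\lambda\|b_\lambda\|_{L^2L^2}\lesssim(\lambda Y)^{1/2}\min(\theta,A/\lambda).$$
The sum over $\lambda$ is $O((Y\theta A)^{1/2})$. Therefore
$$A\lesssim\mathcal N_0+(\varepsilon+\theta^{1/2})Y.\tag{20}$$

**Step 3: vorticity and charge.** We claim that
$$\sup_Iy_2\lesssim\mathcal N_0+\theta Y,\qquad\sup_Iy_\infty\lesssim\mathcal N_0^2+AY+\theta Y^2.\tag{21}$$
For (P), the first bound follows from $\|J\cdot\nabla b\|_{L^1L^2}\lesssim A\theta$. The second follows from Proposition 4, because Lemma 5 gives $[J]\lesssim Y$.

For (C), the damping in the last two equations of (7) gives
$$\|(G,\partial_tG)\|_{L^2L^\infty}\lesssim Y,\qquad\|\rho\|_{L^\infty L^2}+\|\rho\|_{L^2L^2}\lesssim\mathcal N_0+\theta Y.$$
The source of the vorticity equation is then $O(\theta Y)$ in $L^1L^2$. This proves the first bound.

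For the second bound, take a unit partition $(I_n)$ of $I$. Proposition 4 and Lemma 5, applied to constant curves, give
$$\Big\|\int_{I'}u^\perp\cdot\nabla b\,dt\Big\|_\infty\lesssim YA^\flat(I_n)\qquad\text{for every interval }I'\subset I_n.$$
Integrating by parts on each $I_n$, we find for $t\in I_m$ that
$$\Big\|\int_{t_0}^te^{t'-t}\,u^\perp\cdot\nabla b\,dt'\Big\|_\infty\lesssim Y\sum_{n\le m}e^{-(m-n)/2}A^\flat(I_n).$$
Young's convolution inequality, (14) and the bound $\|b\omega\|_{L^2L^\infty}\lesssim\theta Y^2$ now give
$$\|\rho\|_{L^\infty L^\infty}+\|\rho\|_{L^2L^\infty}\lesssim\mathcal N_0^2+AY+\theta Y^2\lesssim Y^2.$$
Consequently $\|b\rho+b^2\omega\|_{L^1L^\infty}\lesssim\theta Y^2$, and Lemma 5 gives $[S+G-2b\dot X^\perp]\lesssim Y$ along trajectories. Applying Proposition 4 to the first equation of (7) completes the proof of (21).

**Step 4: iteration.** Combining (20) and (21),
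$$Y\lesssim\mathcal N_0+(\mathcal N_0Y)^{1/2}+(\varepsilon+\theta^{1/2})^{1/2}Y.$$
For $\varepsilon$ and $\theta$ small in terms of $R$, this gives $Y(I)\le C\mathcal N(t_0)$. Now $\mathcal N(t_1)\le Y(I)$, and $Y$ is subadditive. Iterating over the $O(\theta^{-2})$ intervals proves (19). ∎

## 6. Proof of Theorem 3

We consider (P), so $W=(E,b)$. A *free wave* is a solution $Z=(Z^E,Z^b)$ of
$$\partial_\tau Z^E+\nabla^\perp Z^b=0,\qquad\partial_\tau Z^b+\operatorname{curl}Z^E=0,\qquad\operatorname{div}Z^E=0.$$
We use the even, divergence-free field
$$\Theta(x)=e^{-|x|^2/2}(1-x_2^2,\ x_1x_2).$$
It satisfies $\Theta(0)=e_1$ and $|\Theta|^2=e^{-|x|^2}\big(1+x_2^2(|x|^2-2)\big)\le1$.

**Lemma 8.** Let $(\bar u,\bar W)$ be a smooth solution with $\bar b_0=0$, and put $v=\bar u_0(0)$. Let $\phi$ range over a bounded subset of a finite-dimensional space of smooth free-wave data. For small $h$, the solution with data $(\bar u_0,\bar W_0+\phi(\cdot/h))$ is smooth on $[0,h]$. Write it as
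$$u=\bar u+hV_h(t/h,x/h),\qquad W=\bar W+Z_h(t/h,x/h).$$
Then $(V_h,Z_h)\to(V,Z)$ in $C^m([0,1];H^m)$ for every $m$, uniformly in $\phi$. Here $Z$ is the free wave with data $\phi$, and
$$(\partial_\tau+v\cdot\nabla)V=\Gamma\big(\bar E_0(0)+Z^E+\Gamma(v,Z^b),\,Z^b\big),\qquad V(0)=0.$$

*Proof.* Use the variables $(\tau,z)=(t,x)/h$, and evaluate barred quantities at $(h\tau,hz)$. The perturbation of the current is
$$\iota=Z_h^E+\Gamma(\bar u+hV_h,Z_h^b)+h\Gamma(V_h,\bar b).$$
The field $Z_h$ solves the free-wave system with source $-h\iota$ in the first equation, and
$$\partial_\tau V_h+\mathbb P\big((\bar u+hV_h)\cdot\nabla V_h+hV_h\cdot\nabla_x\bar u\big)=\Gamma(\bar j+\iota,Z_h^b)+\Gamma(\iota,\bar b).$$
The barred coefficients and all their derivatives are bounded uniformly in $h$. For $m\ge3$, as long as $h\|V_h\|_{H^m}\le1$, energy estimates give
$$\tfrac d{d\tau}\|Z_h\|_{H^m}\lesssim h(1+\|Z_h\|_{H^m}),\qquad\tfrac d{d\tau}\|V_h\|_{H^m}\lesssim1+\|V_h\|_{H^m}+\|Z_h\|_{H^m}^2.$$
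For small $h$, this gives existence and uniform bounds on $[0,1]$. The equations then bound the time derivatives.

The coefficients $(\bar u,\bar j,\bar b)$ converge boundedly and locally uniformly to $(v,\bar E_0(0),0)$. So $(V,Z)$ solves the rescaled system up to an error tending to zero in $C_\tau L^2$, uniformly in $\phi$ by compactness. The $L^2$ estimate for the difference gives convergence in $C_\tau L^2$, and interpolation finishes the proof. ∎

### Proof of (a)

Fix $\epsilon>0$ and take $(\bar u_0,\bar E_0,\bar b_0)=(0,\epsilon\Theta,0)$. Choose a real radial $\psi$ with $\hat\psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ and $\partial_1^2\psi(0)=1$. Set
$$\phi=\Big(\frac3{n\epsilon^2}\sum_{k=1}^n(\nabla^\perp\partial_1\psi)(2^k\,\cdot),\ 0\Big),\qquad\text{so that}\quad\|\phi\|_{\dot B^1_{2,q}}\lesssim\epsilon^{-2}n^{1/q-1}.$$
We have $Z^E=\cos(\tau|D|)\phi^E$. By radial symmetry of $\psi$, $Z^E(\tau,0)=a(\tau)e_2$, where
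$$a(\tau)=\frac3{n\epsilon^2}\sum_{k=1}^na_*(2^k\tau),\qquad a_*(\tau)=\big(\cos(\tau|D|)\partial_1^2\psi\big)(0).$$
The function $a_*$ is Schwartz. Hence $a(0)=3\epsilon^{-2}$ and $a(1)=O(\epsilon^{-2}/n)$.

The free-wave equation gives $\nabla Z^b(\tau,0)=-\dot a(\tau)e_1$. Therefore
$$\operatorname{curl}V(1,0)=-\int_0^1(\epsilon e_1+Z^E)\cdot\nabla Z^b(\tau,0)\,d\tau=\epsilon\big(a(1)-a(0)\big).$$
Choose $n$ so large that $\|\phi\|_{\dot B^1_{2,q}}\le\epsilon$ and $|\operatorname{curl}V(1,0)|\ge2/\epsilon$. Then choose $h\le\epsilon$ dyadic and sufficiently small.

Rescaling preserves the $\dot B^1_{2,q}$ norm and multiplies the $L^2$ norm by $h$. So the data are $O(\epsilon)$ in $B^1_{2,q}$. By Lemma 8, $|\omega(h,0)|\ge1/\epsilon$, and $\|u\|_\infty\le\epsilon$ on $[0,h]$. Letting $\epsilon\to0$ proves (a). ∎

For (b), we need a particle that follows a light ray to high order while carrying a nonzero current.

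**Lemma 9.** For each integer $\ell\ge1$ there is a smooth solution with $u_0=\Theta$, $j_1(0,0)\ge1/2$ and $u(t,te_1)=e_1+O(t^{\ell+1})$.

*Proof.* Apply Lemma 8 with background data $(\Theta,\Theta,0)$, and define
$$\Psi_h(\phi)=\Big(h^{k-1}\tfrac{d^k}{dt^k}u(t,te_1)\big|_{t=0}\Big)_{k=1}^\ell\in\mathbb R^{2\ell}.$$
By the equations, $\Psi_h$ is a polynomial in $\phi$. We seek a small zero.

For $k=1$, the background contributes $(\mathrm{Id}-\mathbb P)(\Theta\cdot\nabla\Theta)(0)$, which vanishes because this field is odd. For $k\ge2$ it contributes $O(h)$. By Lemma 8, $\Psi_h$ converges locally uniformly to $\mathcal L\phi+O(|\phi|^2)$, where
$$\mathcal L_k\phi=(\partial_\tau+\partial_1)^{k-1}\Gamma(e_1,Z^b)(0,0).$$
Take $Z^b=\operatorname{Re}e^{i\tau|D|}\zeta$, with $\hat\zeta\in C_c^\infty(\mathbb R^2\setminus\{0\};\mathbb C)$ arbitrary. Then
$$\mathcal L_k\phi=-(2\pi)^{-2}\operatorname{Re}\int\big(i(|\xi|+\xi_1)\big)^{k-1}\frac{\xi_1\xi^\perp}{|\xi|^2}\hat\zeta(\xi)\,d\xi.$$
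The $2\ell$ scalar symbols here are linearly independent, since different $k$ have different homogeneities. Hence $\mathcal L$ is onto. Restrict it to a $2\ell$-dimensional subspace on which it is invertible.

For small $r$, and then small $h$, the map $\phi\mapsto\phi-\mathcal L^{-1}\Psi_h(\phi)$ sends the closed ball of radius $r$ into itself. Brouwer's theorem gives a zero of $\Psi_h$. Finally, $j(0,0)=e_1+O(r)$ uniformly in $h$. ∎

### Proof of (b)

We may assume $1<s<7/4$. Choose $\eta\in(0,1)$ with $s+3\eta/4<7/4$. Let $(\bar u,\bar W)$ be the solution from Lemma 9 with $\ell\eta\ge1$. Fix $M>\|\bar\omega_0\|_\infty$, and put $L=8(2M+1)$ and $T=N^{-\eta}$, where $N\to\infty$. Constants may depend on everything except $N$.

**The perturbation.** We use a Knapp wave packet. Choose $\varphi$ with $\varphi(0)=1$ and $\hat\varphi\ge0$ smooth and supported in $[-2,-1]\times[-1,1]$. Let $\phi_N$ be the field corresponding, through (6), to
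$$\zeta_N(x)=\frac{iL}{NT}\,\varphi\big(Nx_1,(N/T)^{1/2}x_2\big).$$
Its frequencies are comparable to $N$, and $\|\phi_N\|_2\simeq T^{-3/4}N^{-7/4}$. Hence $\phi_N\to0$ in $H^s$.

Let $\beta=\operatorname{Re}e^{it|D|}\zeta_N$. For a probability measure $\pi_N$ on $\operatorname{supp}\hat\zeta_N$,
$$\nabla\beta(t,x)=-\frac L{NT}\int\xi\,\cos\big(t(|\xi|+\xi_1)+(x-te_1)\cdot\xi\big)\,d\pi_N(\xi).$$
On this support, $\xi_1\le-N$, $|\xi|\le3N$ and $0\le|\xi|+\xi_1\le1/(2T)$. For $0\le t\le T$ and $|x-te_1|\le1/(6N)$, the phase therefore has modulus at most $1$, and
$$\partial_1\beta\ge\frac L{2T},\qquad|\partial_2\beta|\le\frac LT(NT)^{-1/2}.\tag{22}$$

Consider the smooth solution with data $(\bar u_0,\bar W_0+\phi_N)$. We claim that for large $N$ it satisfies $\|\omega(t)\|_\infty>M$ at some time $t\le T$ within its lifespan. Since $M$ is arbitrary, this proves (b).

Suppose the claim fails. Then $u$ is bounded by (2), and Step 1 of Proposition 7 bounds $U$ and $\|(b,j)\|_\infty$. By (4), the solution is smooth on $[0,T]$ and $\|\nabla u\|_\infty\lesssim\log N$.

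**The field error.** Let primes denote differences from the background. Apply (17) with the Lipschitz velocity $\bar u$, and apply (6) and (11) with Gronwall's lemma. These give
$$\|(u',W',j')\|_2\lesssim T^{-3/4}N^{-7/4},\qquad\|(W',j')\|_{\dot B^{7/4}_{2,1}}\lesssim T^{-3/4}.$$
By interpolation, $\|(W',j')\|_{\dot B^r_{2,1}}\lesssim T^{-3/4}N^{r-7/4}$ for $0<r\le7/4$. Use this with $r=1$, and then with $r=3/4$ and $r=7/4$ together with (3). On $[0,T]$ we obtain
$$\|j'\|_{L^\infty L^\infty}\lesssim(NT)^{-3/4},\qquad\|W'\|_{L^1(L^2\cap L^\infty)}\lesssim N^{-1},\qquad\|\nabla(b'-\beta)\|_{L^1L^\infty}\lesssim T.\tag{23}$$

**The trajectory error.** Since $\operatorname{div}(u\cdot\nabla u')=\operatorname{div}(u'\cdot\nabla u)$,
$$D_tu'=(\mathrm{Id}-\mathbb P)(u'\cdot\nabla u)-\mathbb P(u'\cdot\nabla\bar u)+\Gamma(j',b)+\Gamma(\bar j,b').$$
For $2\le p<\infty$ this yields
$$\tfrac d{dt}\|u'\|_p\lesssim_p(\log N)\|u'\|_p+\|W'\|_p.$$
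Since $T\log N\to0$, (23) gives $\|u'\|_p\lesssim_pN^{-1}$. For a sufficiently large fixed $p$,
$$\|u'\|_\infty\lesssim\|u'\|_p^{p/(p+2)}\|\nabla u'\|_\infty^{2/(p+2)}\lesssim N^{-1+\eta/2}.$$
By Lemma 9 and Gronwall's lemma, the trajectory $X$ of $u$ starting at the origin satisfies
$$\sup_{[0,T]}|X(t)-te_1|\lesssim TN^{-1+\eta/2}+T^{\ell+2}=o(1/N).$$

**Conclusion.** For large $N$, (22) holds along $X$. By (23), along $X$ the current is bounded and $j_1\ge1/4$. The contributions of $\nabla\bar b$ and $\nabla(b'-\beta)$ to the vorticity are $O(T)$. Hence
$$2M\ge\omega(0,0)-\omega(T,X(T))=\int_0^T(j\cdot\nabla b)^X\,dt\ge\frac L8-o(1)=2M+1-o(1),$$
which is a contradiction. ∎

**Remark.** The exponent $7/4$ in (b) is optimal. Suppose $\mathcal E+\mathcal N(0)+\|W_0\|_{B^{7/4}_{2,1}}$ is bounded, with no restriction on the speed. As long as $T\le1$ and $\|\omega\|_\infty\le\|\omega_0\|_\infty+1$ on $[0,T]$, Step 1 of Proposition 7, (11) and (3) give $\|j\cdot\nabla b\|_{L^1L^\infty}\le CT^{3/4}$. The vorticity therefore stays bounded for a uniform time. This is the local form of the argument in [2].
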